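# Must testing of concurrent strategies in arbitrary games, with complete axioms for stopping configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castellan, Clairambault and Winskel characterised the must preorder on concurrent strategies by trace inclusion, for race-free, consistent-countable games. We characterise it for all games, and prove that in general no notion of linear trace, even a transfinite one, can do so. For race-free games we also characterise the preorder induced by tests without neutral events. We then solve their open problem of finding complete axioms for stopping configurations. Their candidate axioms are incomplete, and no finite list of first-order axioms suffices.

## 1. Previous results and new results

A *stopping strategy* $(\sigma,M)$ in a game $A$ is a strategy $\sigma:S\to A$ with a set $M$ of possibly infinite configurations of $S$. A *bare strategy* $\rho$, which may have internal (neutral) events, yields a stopping strategy $\mathrm{St}(\rho)$ by hiding. Definitions are recalled in Section 2. For stopping strategies $(\sigma_1,M_1)$ and $(\sigma_2,M_2)$, write $M_1\preceq M_2$ if the first must pass every test that the second must pass.

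### Previous results

Must testing is due to De Nicola and Hennessy [6], and stopping configurations to Castellan, Hayman, Lasson and Winskel [5]. The best characterisation I know of in this model is the following.

> **Theorem** (Castellan, Clairambault, Winskel [4, Theorem 10.4]). If $A$ is race-free and consistent-countable, then $M_1\preceq M_2$ iff every trace of a member of $M_1$ is a trace of a member of $M_2$.

They show that this fails for *pure* tests, those without neutral events, and give no replacement.

They also leave open which stopping strategies come from bare strategies [4, §11]. They ask for axioms that are preserved by composition and rigid image, and whose models all have the same rigid image as some $\mathrm{St}(\rho)$. Their candidates are:

- (i) every finite configuration is contained in a member of $M$;
- (ii) every $+$-maximal configuration contained in a member of $M$ belongs to $M$.

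Recent characterisations of must preorders, such as [1], concern labelled transition systems and do not address these questions.

### New results

A *schedule* $r$ is a configuration $|r|$ of $A$ with a partial order that contains the causal order of $A$ and gives each move finitely many predecessors. (These are the augmentations of [4].) A schedule *refines* $r$ if it has the same carrier and its order contains that of $r$.

Each configuration $x$ of a strategy induces a schedule $\langle x\rangle$. Let $\mathrm{Sch}(M)$ be the set of all refinements of the schedules $\langle x\rangle$ for $x\in M$. The traces of [4] are exactly the linearly ordered members of $\mathrm{Sch}(M)$. Let $\mathrm{core}(r)$ be the down-closure in $r$ of its Opponent moves.

**Theorem A.** Let $(\sigma_1,M_1)$ and $(\sigma_2,M_2)$ be stopping strategies in an arbitrary game $A$.

1. $M_1\preceq M_2$ iff every $r\in\mathrm{Sch}(M_1)$ has a refinement in $\mathrm{Sch}(M_2)$.
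2. If each member of $M_1$ is countable, this is equivalent to trace inclusion.
3. If $A$ is race-free, the corresponding preorder for pure tests holds iff, for every $r\in\mathrm{Sch}(M_1)$, there is a configuration $x'$ with $\mathrm{core}(r)\subseteq x'\subseteq|r|$ such that $r|_{x'}$ has a refinement in $\mathrm{Sch}(M_2)$.

To state the axioms, let $\kappa$ be the least infinite regular cardinal greater than the size of every configuration of $A$. For $y\in M$, the *retraction game* $G(M,y)$ is played on configurations of $S$. It starts from $z_0=y$. Before round $\xi$, where $1\le\xi<\kappa$, the position is
$$p_\xi=z_{\xi-1}\quad(\xi\text{ a successor}),\qquad p_\xi=\bigcup_{0<\eta<\xi}\ \bigcap_{\eta\le\zeta<\xi}u_\zeta\quad(\xi\text{ a limit}).$$
Round $\xi$ has two steps.

- Challenger retracts to a configuration $u_\xi\subseteq p_\xi$, then adds Opponent events to reach a configuration $v_\xi$.
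- Defender adds Player events to $v_\xi$ to reach some $z_\xi\in M$.

Any of these changes may be empty. Defender must also obey:

**(R)** If $y\subseteq u_\zeta$ for all $1\le\zeta\le\xi$, then there is no Player event $e\in z_\xi\setminus y$ for which $y\cup\{e\}$ is a configuration.

Defender *wins* if she has a policy, depending on the history, that provides a legal reply in every round. Our axioms are:

- **(S1)** Every finite configuration of $S$ is contained in a member of $M$.
- **(S2)** Defender wins $G(M,y)$ for every $y\in M$.

**Theorem B.** In arbitrary games, (S1) and (S2) hold of every $\mathrm{St}(\rho)$, and together they are preserved by composition and rigid image. Every stopping strategy satisfying them has the same rigid image as some $\mathrm{St}(\rho)$. Hence a stopping strategy has the same rigid image as some $\mathrm{St}(\rho)$ iff its rigid image satisfies (S1) and (S2).

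Corollary 5 deduces which must-equivalence classes contain a bare strategy. The last theorem shows that the main features of Theorems A and B cannot be avoided.

**Theorem C.**

1. There is a conflict-free game with the following property. For no set $\mathcal L$ of linear orders on its configurations is $\preceq$ on bare strategies given by inclusion of the $\mathcal L$-linearisations of stopping configurations.
2. Axioms (i) and (ii) are incomplete, already in a game with two moves. No first-order sentence about events and configurations can replace (S1) and (S2) in Theorem B, even for finite race-free games.
3. No fixed ordinal bounds the number of rounds needed in (S2). No countable ordinal does so even for race-free, consistent-countable games, where $\kappa\le\omega_1$.

Our tests adapt those of [4]. Games have long been used to describe realisable sets of *sequential* traces, for example in [2, 7]. The additional difficulty here is that a concurrent strategy cannot record the order of its decisions as causal dependency. This is why Challenger may retract events.

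## 2. Preliminaries

We work in ZFC and use the definitions of [4].

**Event structures.** An event structure has a partial order in which each $[e]=\{e':e'\le e\}$ is finite. It also has a nonempty family of finite *consistent* sets, which contains the singletons and is closed under subsets and down-closure. A *configuration* is a down-closed set whose finite subsets are consistent. We write $\mathcal C(E)$ for the set of all configurations, finite or infinite, and $\lessdot$ for immediate dependency.

Events are positive (Player), negative (Opponent) or neutral. We write $x^+$ and $x^-$ for the positive and negative parts of $x$. The notation $x\subseteq^-y$ means that only negative events are added, and $x\subseteq^+y$ that only non-negative events are added. A configuration is *$+$-maximal* if it is maximal for $\subseteq^+$; equivalently, no single non-negative event can be added. By Zorn's lemma, every configuration has a $+$-maximal $\subseteq^+$-extension.

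A *game* has no neutral events. It is *race-free* if $x\subseteq^+y$ and $x\subseteq^-z$ imply that $y\cup z$ is a configuration. It is *consistent-countable* if its events can be coloured by natural numbers so that distinct consistent events get distinct colours. The dual $A^\perp$ reverses polarities, and $\parallel$ is juxtaposition.

A *map* is a total function that preserves polarities and configurations and is injective on each configuration. Maps reflect causal order within configurations. A map is *rigid* if it also preserves causal order.

**Strategies.** A *bare strategy* in $A$ is a map $\rho:T\to A\parallel N$, with $N$ entirely neutral, that is:

- *receptive*: if $w$ is a finite configuration and $\rho w\subseteq^-v$ with $v$ finite, there is a unique configuration $w'\supseteq w$ with $\rho w'=v$;
- *courteous*: if $s\lessdot s'$, and $s$ is positive or $s'$ is negative, then $\rho s\lessdot\rho s'$.

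It is a *strategy* if $N=\emptyset$.

Receptivity extends to infinite $w$ and $v$. To see this, take finite configurations $w_0\subseteq w$ and $v_0\subseteq v$ with $v_0\cap\rho w\subseteq\rho w_0$, and lift $\rho w_0\subseteq^-\rho w_0\cup v_0$. By courtesy, the part of any larger lift lying over $\rho w_0\cup v_0$ is down-closed, so it equals this lift. The finite lifts are therefore directed, and their union is the unique lift of $v$.

Deleting neutral events gives a strategy $\rho_\downarrow:T_\downarrow\to A$ [4, Proposition 6.2]. One defines
$$\mathrm{St}(\rho)=(\rho_\downarrow,\{w_\downarrow: w\in\mathcal C(T)\text{ is }+\text{-maximal}\}).$$
The schedule $\langle w\rangle$ is obtained by transporting to $A$ the causal order on the events of $w$ that lie over $A$.

**Testing.** Two schedules are *compatible* if they have a common refinement. Schedules with the same carrier are compatible iff there is no infinite sequence that descends strictly, at each step, in one of the two orders. Indeed, if there is no such sequence, their union is acyclic, and König's lemma shows that its transitive closure gives each move finitely many predecessors.

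A *test* is a bare strategy in $A^\perp\parallel\checkmark$, where $\checkmark$ is a single positive move. A *failure* of a test is a $+$-maximal configuration with no event over $\checkmark$. The stopping strategy $(\sigma,M)$ *fails* the test if $\langle x\rangle$ and $\langle y\rangle$ are compatible for some $x\in M$ and some failure $y$. Otherwise it *must pass* the test.

This is [4, Definition 9.1] with secured bijections written out, and it makes sense in every game. A bare strategy $\rho$ is tested through $\mathrm{St}(\rho)$.

**Rigid images** [4, §§4, 11]. The rigid image of $\sigma:S\to A$ is a strategy $\sigma_0:S_0\to A$. Its finite configurations are the schedules $\langle x\rangle$ for finite $x\in\mathcal C(S)$, ordered by prefix. The assignment $x\mapsto\langle x\rangle$ is induced by a rigid map $f_0:S\to S_0$ with $\sigma_0f_0=\sigma$. The rigid image of $(\sigma,M)$ is $(\sigma_0,f_0M)$. It is determined by the schedules of the finite configurations and of the members of $M$.

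## 3. Proof of Theorem A

For a schedule $r$, let $r^\circ$ be the schedule on $|r|$ generated by $\le_A$ and the pairs $b<_ra$ with $b$ positive and $a$ negative in $A$. Thus $r$ refines $r^\circ$.

**Lemma 1.** Let $x$ be a configuration of a strategy in $A$. If $\langle x\rangle$ is compatible with $r^\circ$, it is compatible with $r$.

*Proof.* Suppose there is an infinite descending sequence for $\langle x\rangle$ and $r$. Break its $\langle x\rangle$-steps into immediate dependencies. By courtesy, any such step that is not also an $r$-step descends from a positive move to a negative move.

Since $r$ is well-founded, there are infinitely many of these exceptional steps. Between two consecutive ones, the sequence descends in $r$ from a negative move $a$ to a positive move $b$. Then $b<a$ in $r^\circ$. We obtain an infinite descending sequence for $\langle x\rangle$ and $r^\circ$, a contradiction. ∎

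**Lemma 2.** Let $r$ be a schedule in any game, and let $x=|r|$.

(a) There is a test $\tau_r$ with exactly one failure, whose schedule is $r^\circ$.

(b) There is a pure test $\tau'_r$ whose failures have exactly the schedules $(r|_{x'})^\circ$, for configurations $x'$ with $\mathrm{core}(r)\subseteq x'\subseteq x$.

*Proof.* Superscript signs refer to polarity in $A$. Put $U=\{a\in A:[a]^-\subseteq x\}$. This set is down-closed and contains $x$, and all moves in $U\setminus x$ are positive in $A$.

Take the following events:

- the moves of $U$, with reversed polarity;
- a positive *success event* $w_a$ for each $a\in U$;
- a neutral event $n_b$ for each $b\in x^+$.

Generate an order from $\le_A$, from $r^\circ$, and from
$$b<n_b\quad(b\in x^+),\qquad b<w_b\quad(b\in U\setminus x).$$
The set $x$ is down-closed and carries the order $r^\circ$. A move $a\in U\setminus x$ has below it only $[a]$ and the $r^\circ$-predecessors of $[a]\cap x$. So this is a partial order in which each event has finitely many predecessors.

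Call a finite set *legal* if its down-closure:

- meets $U$ in a consistent set of $A$;
- contains at most one success event;
- contains no pair $\{a,w_a\}$ with $a\in x^-$, and no pair $\{n_b,w_b\}$ with $b\in x^+$.

Let $T$ consist of the events whose singletons are legal, with the legal sets as its consistent sets. It contains $x$, every $n_b$, and $w_a$ for every $a\in T\cap U$. Map moves to themselves and success events to $\checkmark$. Map neutral events to themselves in an $N$ with no causality or conflict. This defines a map $\tau_r$.

Every generating pair not coming from $\le_A$ goes from a negative event of $T$ to a non-negative one. Hence $\tau_r$ is courteous.

For receptivity, extend the image of a configuration by moves that are positive in $A$. These moves belong to $U$, and their only generating predecessors are their predecessors in $A$. They do not occur in the last two legality conditions. So adding them gives a configuration of $T$, which is clearly the only lift.

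Let $y$ be a failure. Then:

- $y$ contains no $b\in U\setminus x$, since otherwise $w_b$ could be added;
- $y$ contains every $a\in x^-$, since otherwise $w_a$ could be added;
- $y$ contains every $n_b$, since otherwise $w_b$ could be added.

Thus $y=x\cup\{n_b:b\in x^+\}$. Conversely, this set is a failure. The only non-negative events outside it are success events, and each of these is blocked or lacks a cause. This proves (a).

For (b), delete $n_b$ and $w_b$ for all $b\in x^+$. The same argument shows that the failures are exactly the $r^\circ$-down-closed sets $x'$ with $x^-\subseteq x'\subseteq x$. These are the configurations between $\mathrm{core}(r)$ and $x$, and for them $r^\circ|_{x'}=(r|_{x'})^\circ$. ∎

*Remark.* The events $w_b$ for $b\notin x$ are missing from the test printed in the proof of [4, Theorem 10.4], and are needed there too. For example, take a single positive move $b$, with $M_1=\{\emptyset\}$ and $M_2=\{\{b\}\}$. The printed test then has no success event. The statement of that theorem is unaffected.

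**Proof of A(1).** Suppose $M_1\preceq M_2$, and let $r\in\mathrm{Sch}(M_1)$. Since $r$ refines $r^\circ$, $M_1$ fails $\tau_r$. So $M_2$ fails it too, and some $\langle x_2\rangle$ with $x_2\in M_2$ is compatible with $r^\circ$. By Lemma 1, $\langle x_2\rangle$ and $r$ have a common refinement. It lies in $\mathrm{Sch}(M_2)$.

Conversely, suppose $M_1$ fails a test through $x_1\in M_1$ and a failure $y$. A common refinement $r$ of $\langle x_1\rangle$ and $\langle y\rangle$ belongs to $\mathrm{Sch}(M_1)$. Any refinement of $r$ in $\mathrm{Sch}(M_2)$ witnesses that $M_2$ fails the test. ∎

**Proof of A(2).** A linear schedule has no proper refinement, so the condition in (1) implies trace inclusion. For the converse, it suffices to refine each countable schedule to a linear one. Enumerate its moves as $e_0,e_1,\ldots$. List the finite down-closure of $e_0$, then the unlisted part of the down-closure of $e_1$, and so on, always respecting the order. ∎

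**Proof of A(3).** Necessity follows as in (1), using $\tau'_r$ and applying Lemma 1 to $r|_{x'}$.

For sufficiency, suppose $M_1$ fails a pure test $\tau$ through $x_1$ and $y$. Choose a common refinement $r$ of their schedules, and choose $x'$ as in the statement. Let $y'$ be the part of $y$ over $x'$.

The set $y'$ is down-closed. Indeed, let $s\lessdot s'\in y'$. If $s'$ is negative in the test, then $\tau s<_A\tau s'$ by courtesy. Otherwise $\tau s\in\mathrm{core}(r)$. In both cases $s\in y'$. Also $y'\subseteq^-y$ in the test, because $|r|^-\subseteq x'$.

We claim that $y'$ is $+$-maximal. Suppose a positive event $s$ can be added. Then $\tau s\notin\tau y$, and $\tau y\cup\{\tau s\}$ is a configuration by race-freeness. Receptivity lifts it to some $w\supseteq y'\cup\{s\}$. Since $\tau y$ is down-closed, courtesy makes $s$ maximal in $w$. So $w\setminus\{s\}$ is a lift of $\tau y$ extending $y'$, and by uniqueness it equals $y$. This contradicts the $+$-maximality of $y$.

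Thus $y'$ is a failure. Its schedule is refined by $r|_{x'}$, which has a refinement in $\mathrm{Sch}(M_2)$. Hence $M_2$ fails $\tau$. ∎

## 4. Proof of Theorem B

Fix a strategy $\sigma:S\to A$. A *cover* of $\sigma$ is a bare strategy $\rho:T\to A\parallel N$ with a rigid map $f:T_\downarrow\to S$ such that $\sigma f=\rho_\downarrow$. Put
$$\varphi(w)=f(w_\downarrow),\qquad \mathrm{Out}=\{\varphi(w):w\text{ is }+\text{-maximal}\}.$$
Rigidity gives $\langle\varphi(w)\rangle=\langle w\rangle$. Call $(\sigma,M)$ *realisable* if it has a cover such that $\mathrm{Out}=M$ and every finite configuration of $S$ is a value of $\varphi$.

Covers have two lifting properties.

- **(L1)** If $u\subseteq\varphi(w)$ is a configuration, then $w_u=\{s\in w:\varphi([s])\subseteq u\}$ is a configuration with $\varphi(w_u)=u$. This holds because $\varphi([s])=[fs]$ for non-neutral $s$.
- **(L2)** If $\varphi(w)\subseteq^-v$, there is $w'$ with $w\subseteq^-w'$ and $\varphi(w')=v$. Use receptivity of $\rho$ to lift $\sigma v$, and then uniqueness in the receptivity of $\sigma$.

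### 4.1 Constructing covers

Form $\widehat S$ from $S$ by adding an isolated neutral event $*$, and a neutral event $n_e$ immediately above each negative event $e$. A finite set is consistent if its down-closure meets $S$ in a consistent set. For $y\in\mathcal C(S)$, put
$$\bar y=y\cup\{*\}\cup\{n_e:e\in y^-\}.$$

A *tagged configuration* is a pair $(x,t)$, where $x\in\mathcal C(\widehat S)$ and $t$ is a function on the non-negative events of $x$. Order these pairs by componentwise inclusion. The next lemma is a variant of the standard construction of an event structure from primes [9].

**Lemma 3.** Suppose a nonempty set of tagged configurations, called *admissible*, satisfies:

- **(T1)** a tagged configuration is admissible iff all finite ones below it are;
- **(T2)** if $(x,t)$ is admissible and $x\subseteq^-x'$, then $(x',t)$ is admissible.

Then $\sigma$ has a cover whose configurations correspond to the admissible pairs. The correspondence respects $\subseteq$ and $\subseteq^+$, and $\varphi(x,t)=x\cap S$.

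*Proof.* The events of $T$ are the admissible pairs $([e],t)$, with the polarity of $e$, ordered by inclusion. A finite set of events is consistent if its componentwise union is an admissible tagged configuration.

By (T1), this is an event structure, and the assignments
$$w\mapsto\bigcup w,\qquad (x,t)\mapsto\{([e],t|_{[e]}):e\in x\}$$
are mutually inverse between $\mathcal C(T)$ and the admissible pairs. The projection $([e],t)\mapsto e$ maps each configuration order-isomorphically onto a configuration of $\widehat S$.

Let $f$ be this projection on non-neutral events. Let $N$ consist of the neutral events of $\widehat S$, with no causality or conflict. Define $\rho$ as the projection followed by $\sigma$ on $S$ and the identity on $N$.

An immediate dependency in $T$ projects either to one in $S$ or to $e\lessdot n_e$ with $e$ negative. So $\rho$ is courteous. It is receptive by (T2) and receptivity of $\sigma$; lifts are unique because negative events carry no tags. ∎

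### 4.2 Covers and the retraction game

The limit positions $p_\xi$ are configurations, being increasing unions of intersections of configurations.

In a play of the game, define the *birth* at round $\xi$ of an event $e\in z_\xi$ to be the least $\beta\le\xi$ such that $e\in z_\beta$ and $e\in u_\zeta$ for all $\beta<\zeta\le\xi$. The definitions give three facts.

- **(B1)** If $e$ has birth $\beta$ at round $\xi$, it has birth $\beta$ at every round in $[\beta,\xi]$.
- **(B2)** $e\in p_\delta$ iff there is $\beta<\delta$ with $e\in z_\beta$ and $e\in u_\zeta$ for all $\beta<\zeta<\delta$.
- **(B3)** If $e$ has birth $\beta>0$, then $e\notin u_\beta$. Otherwise $e\in p_\beta$, and (B2) gives an earlier birth.

**Proposition 4.** Let $\emptyset\ne Y\subseteq M\subseteq\mathcal C(S)$. There is a cover with $Y\subseteq\mathrm{Out}\subseteq M$ iff Defender wins $G(M,y)$ for every $y\in Y$.

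*Proof.* **From a cover to a policy.** Given $y\in Y$, choose a $+$-maximal $Z_0\in\mathcal C(T)$ with $\varphi(Z_0)=y$. Defender maintains configurations $P_\xi,U_\xi,V_\xi,Z_\xi$ of $T$ that $\varphi$ sends to $p_\xi,u_\xi,v_\xi,z_\xi$.

Define $P_\xi$ from the earlier $Z$'s and $U$'s by the formula for $p_\xi$. Put $U_\xi=(P_\xi)_{u_\xi}$ as in (L1), and obtain $V_\xi$ by (L2). Let $Z_\xi$ be a $+$-maximal $\subseteq^+$-extension of $V_\xi$. Defender replies $z_\xi=\varphi(Z_\xi)\in M$.

Induction on $\delta$ gives the following persistence property:

> If $\beta<\delta$, $s\in Z_\beta$, and $\varphi([s])\subseteq u_\zeta$ for all $\beta<\zeta<\delta$, then $s$ belongs to all these $U_\zeta$ and to $P_\delta$.

Together with (B2), this gives $p_\delta\subseteq\varphi(P_\delta)$ at limits. The reverse inclusion is immediate, so the invariant is maintained.

It remains to check (R). Suppose $y\subseteq u_\zeta$ for all $1\le\zeta\le\xi$. By persistence, $Z_0\subseteq Z_\xi$. Suppose $e\in z_\xi\setminus y$ is positive and $y\cup\{e\}$ is a configuration. Then $(Z_\xi)_{y\cup\{e\}}$ contains $Z_0$, and its only additional non-neutral event is the one over $e$. This contradicts the $+$-maximality of $Z_0$.

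**From policies to a cover.** Fix a winning policy for each $y\in Y$. A *history* $h$ consists of a starting point $y\in Y$ and a play that follows its policy up to and including some round $\xi<\kappa$. We allow $\xi=0$, and denote that history by $(y)$. Write $h|\beta$ for the initial segment ending at round $\beta$.

For a history $h$ with last round $\xi$, define a partial function $t_h$ on the non-negative events of $\widehat S$, computing births at round $\xi$:

- $t_h(*)=h|0$;
- $t_h(n_e)=h|0$ if $e\in z_\xi^-$ has birth $0$;
- $t_h(e)=h|\beta$ if $e\in z_\xi^+$ has birth $\beta$.

From (B1) we get:

**(★)** If $t_h(d)=g$, then $g$ is an initial segment of $h$, and $t_{h'}(d)=g$ for every history $h'$ between $g$ and $h$, inclusive.

Call $(x,t)$ admissible if each finite restriction of $t$ is contained in some $t_h$. Conditions (T1) and (T2) hold, so Lemma 3 gives a cover.

*Claim 1: $\mathrm{Out}\subseteq M$.* Let $(x,t)$ be $+$-maximal. Then $t\ne\emptyset$, since otherwise we could add $*$ with tag $(y)$ for any $y\in Y$.

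Any two values of $t$ are initial segments of a common history, so the values form a chain. Their union $H$ is a play following one of the fixed policies, and it consists of the rounds below some ordinal $\delta\ge1$. Neutral tags end at round $0$, and $x$ has fewer than $\kappa$ positive events. Since $\kappa$ is regular, $\delta<\kappa$.

We first show that
$$t(d)=H|\beta\ \text{ and }\ \beta\le\xi<\delta\quad\Longrightarrow\quad t_{H|\xi}(d)=t(d).\tag{1}$$
Choose $d'$ whose tag extends $H|\xi$. By admissibility, some $t_h$ agrees with $t$ on $\{d,d'\}$. Then $H|\xi$ lies between $t(d)$ and $h$, so (★) gives (1).

Call $e\in x\cap S$ *marked* if $e$ is positive or $n_e\in x$. By (1) and (B2), every marked event lies in $p_\delta$. Challenger can therefore continue $H$ by playing
$$v_\delta=x\cap S,\qquad u_\delta=v_\delta\cap p_\delta.$$
This is legal because $u_\delta$ contains all positive events of $v_\delta$. Let $z_\delta\in M$ be Defender's reply, and let $h$ be the resulting history.

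Marked events lie in $u_\delta$, so they keep their births. Hence $t\subseteq t_h$. The configuration $x\cup z_\delta$, tagged by the restriction of $t_h$, is thus an admissible $\subseteq^+$-extension of $(x,t)$. By maximality, $x\cap S=z_\delta\in M$.

*Claim 2: $Y\subseteq\mathrm{Out}$.* For $y\in Y$, the pair $(\bar y,t_{(y)})$ is admissible and lies over $y$. We show that it is $+$-maximal.

No neutral event can be added. Suppose a positive event $e\notin y$ can be added with tag $g$, and let $\beta$ be the last round of $g$. For each non-negative $d\in\bar y$, admissibility gives a history $h$ with $t_h(d)=(y)$ and $t_h(e)=g$. By (★), $g$ starts at $y$, $t_g(d)=(y)$ and $t_g(e)=g$.

Taking $d=*$ shows that $e\in z_\beta$ in the history $g$, and hence $\beta\ge1$. The other choices of $d$ show that every event of $y$ has birth $0$ at round $\beta$. So $y\subseteq u_\zeta$ for all $1\le\zeta\le\beta$. But $y\cup\{e\}$ is a configuration, which contradicts (R). ∎

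### 4.3 Completion of the proof

**The axioms are equivalent to realisability.** Assume (S1) and (S2). Then $M\ne\emptyset$, and Proposition 4 with $Y=M$ gives a cover with $\mathrm{Out}=M$. By (S1) and (L1), every finite configuration is a value of $\varphi$.

Conversely, realisability gives (S1) by extending configurations of the cover to $+$-maximal ones. It gives (S2) by Proposition 4.

**Soundness and completeness.** The stopping strategy $\mathrm{St}(\rho)$ is realised by $\rho$ with $f$ the identity. If $\rho$ realises $(\sigma,M)$, then $\mathrm{St}(\rho)$ and $(\sigma,M)$ have the same schedules of finite configurations and of stopping configurations. So they have the same rigid image.

**Rigid image.** If $(\rho,f)$ realises $(\sigma,M)$, then $(\rho,f_0f)$ realises $(\sigma_0,f_0M)$.

**Composition.** We use these facts from [4, §§6, 8] about composing a strategy in $A^\perp\parallel B$ with one in $B^\perp\parallel C$.

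- Configurations of the composite have the form $y\odot x$, and finite ones arise from finite $x$ and $y$. Whether $y\odot x$ is defined depends only on $\langle x\rangle$ and $\langle y\rangle$, and so does its schedule.
- The stopping configurations of the composite are the defined $y\odot x$ with $x$ and $y$ stopping.
- Maps $f,g$ between strategies, commuting with the maps to the games, induce such a map $g\odot f$. It sends $y\odot x$ to $gy\odot fx$.
- Bare strategies have a composite $\rho'\circledast\rho$, and $\mathrm{St}(\rho'\circledast\rho)=\mathrm{St}(\rho')\odot\mathrm{St}(\rho)$. This is Lemma 8.6 there. Its proof uses only Lemmas 6.3 and 6.4, which do not assume race-freeness.

Let $(\rho,f)$ and $(\rho',g)$ realise two composable stopping strategies. Since $f$ and $g$ preserve schedules, $y\odot x$ is defined iff $gy\odot fx$ is, and the two then have the same schedule. Thus $g\odot f$ is rigid, is surjective on finite configurations, and maps the stopping configurations onto the stopping configurations. So $\rho'\circledast\rho$ realises the composite.

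The last sentence of Theorem B follows from soundness, completeness and preservation by rigid image. ∎

### 4.4 The must-equivalence classes of bare strategies

Call a schedule *courteous* if every immediate dependency $a\lessdot b$ not in $<_A$ has $a$ negative and $b$ positive; compare [3].

Ordered by prefix, the courteous schedules are the configurations of a strategy $\chi_A$, whose events are the courteous schedules with a top element. Receptivity holds because a new negative move can be added in exactly one courteous way: above its predecessors in $A$ and their pasts. Every bare strategy in $A$ covers $\chi_A$, through $w\mapsto\langle w\rangle$.

Given $(\sigma,M)$, let $M^*$ be the set of courteous schedules $p$ such that every refinement of $p$ has a refinement in $\mathrm{Sch}(M)$. Let $W$ be the set of $p\in M^*$ for which Defender wins $G(M^*,p)$, played on $\chi_A$.

**Corollary 5.** $(\sigma,M)$ is must-equivalent to a bare strategy iff $W\ne\emptyset$ and every member of $\mathrm{Sch}(M)$ has a refinement in $\mathrm{Sch}(W)$.

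*Proof.* By Theorem A, the last condition says $M\preceq W$. Also by Theorem A, a set $Q$ of courteous schedules satisfies $Q\preceq M$ iff $Q\subseteq M^*$.

Suppose a bare strategy is equivalent to $M$, and let $Q\ne\emptyset$ be its set of stopping schedules. Then $Q\subseteq M^*$, so $Q\subseteq W$ by Proposition 4. Hence $M\preceq Q\preceq W$.

Conversely, Proposition 4 gives a cover with $W\subseteq\mathrm{Out}\subseteq M^*$. Then $M\preceq W\preceq\mathrm{Out}\preceq M$. ∎

## 5. Proof of Theorem C

### 5.1 Linear orders do not suffice

Let $I$ be uncountable. The game $A$ has negative moves $a_i$ and positive moves $b_i,c_i$, for $i\in I$. There is no conflict, and the only dependencies are $a_i<c_i$.

For $E\subseteq I\times I$, let $\rho_E$ be the internal choice among the following strategies:

- for each nonempty $K\subseteq I$, the identity strategy with the moves $c_k$, $k\in K$, deleted;
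- for each $(i,j)\in E$, the identity strategy with the added dependency $a_i<b_j$.

Explicitly, $\rho_E$ has one copy of each $a_i$, and pairwise conflicting initial neutral events, one for each option. Above each neutral event lies a copy of that option's positive events, with their dependencies. The stopping schedules of $\rho_E$ are those of its options.

The stopping configurations of the identity strategy $\mathrm{id}_A$ are the sets
$$\{a_i,c_i:i\in X\}\cup\{b_j:j\in I\},\qquad X\subseteq I.$$
For $X\ne I$, the option $K=I\setminus X$ has exactly the same stopping schedule. The stopping schedules of $\rho_E$ with carrier $A$ are $\le_A$ with one added dependency from $E$.

Adding $a_i<b_j$ to a schedule $r$ on $A$ generates a schedule iff $b_j\not<_ra_i$. So by Theorem A:

(α) $\mathrm{id}_A\preceq\rho_E$ iff for every schedule $r$ on $A$ there is $(i,j)\in E$ with $b_j\not<_ra_i$.

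Now let $\mathcal L$ be any set of linear orders on configurations, of arbitrary order types. An *$\mathcal L$-linearisation* of $x$ is a member of $\mathcal L$ that has the same carrier as $\langle x\rangle$ and extends its order. Let $\mathcal L_A$ consist of the members of $\mathcal L$ that have carrier $A$ and extend $\le_A$. Then:

(β) Inclusion of $\mathcal L$-linearisations holds from $\mathrm{id}_A$ to $\rho_E$ iff for every $L\in\mathcal L_A$ there is $(i,j)\in E$ with $a_i<_Lb_j$.

Put $J(L,i)=\{j:b_j<_La_i\}$ for $L\in\mathcal L_A$.

*Case 1: some $J(L,i)$ is infinite.* Take $E=\{i\}\times J(L,i)$. The condition in (α) holds, since $a_i$ has finitely many predecessors in any schedule. The condition in (β) fails at $L$.

*Case 2: every $J(L,i)$ is finite.* Take $E=\{(i,i):i\in I\}$. The condition in (α) fails for the schedule generated by $b_i<a_i<c_i$ for all $i$. For fixed $L$, the sets $J(L,i)$ form a chain of finite sets, so their union is countable. Any $j$ outside this union satisfies $a_j<_Lb_j$. So the condition in (β) holds.

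In both cases the two preorders differ. ∎

### 5.2 Finite strategies and first-order axioms

For finite strategies, the game can be replaced by a closure condition.

**Proposition 6.** If $S$ is finite, $(\sigma,M)$ is realisable iff the following hold.

**(F1)** Every $+$-maximal configuration of $S$ belongs to $M$.

**(F2)** For each $y\in M$ there is a family $F_y$ of configurations containing $y$, with $y\in F_y$, such that:

- (a) $F_y$ is closed under $\subseteq^-$-extensions and under subconfigurations containing $y$;
- (b) every member has a $\subseteq^+$-extension in $F_y\cap M$;
- (c) no member is a proper $\subseteq^+$-extension of $y$.

In that case there is a finite realising cover.

*Proof.* Take a realising cover. For (F1), lift a $+$-maximal configuration of $S$ and extend the lift to a $+$-maximal one by $\subseteq^+$. Its image cannot change.

For (F2), choose a $+$-maximal $Z$ over $y$, and put $F_y=\{\varphi(w):Z\subseteq w\}$. Properties (L1) and (L2) give (a). Extension to $+$-maximal configurations gives (b), and maximality of $Z$ gives (c).

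Conversely, assume (F1) and (F2), so that $M\neq\emptyset$. Use tags in $M\times\{0,1\}$. Let $t_y$ tag every non-negative event of $\bar y$ with $(y,0)$. Call $(x,t)$ admissible if, for some $y\in M$, all its tags have first component $y$ and
$$t\supseteq t_y\ \Longrightarrow\ x\cap S\in F_y.$$
By (a), Lemma 3 applies and gives a finite cover. By (c), each $(\bar y,t_y)$ is $+$-maximal, so $M\subseteq\mathrm{Out}$.

Let $(x,t)$ be $+$-maximal, with witness $y$. If $t\not\supseteq t_y$, any positive event that can be added to $x\cap S$ could be added with tag $(y,1)$. So $x\cap S$ is $+$-maximal, and it lies in $M$ by (F1). If $t\supseteq t_y$, the extension supplied by (b) could be added with tags $(y,1)$, so again $x\cap S\in M$.

Finally, (F1) and (L1) make $\varphi$ surjective. ∎

The examples below use identity strategies. These are their own rigid images. By Theorem B and Section 4.3, such a stopping strategy has the same rigid image as some $\mathrm{St}(\rho)$ exactly when it is realisable.

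**The candidate axioms are incomplete.** Take two concurrent moves, $a$ negative and $b$ positive, and let
$$M=\{\emptyset,\{b\},\{a,b\}\}.$$
Axioms (i) and (ii) hold. But $F_\emptyset$ would contain $\{a\}$ by (a), then $\{a,b\}$ by (b), then $\{b\}$ by (a). This contradicts (c).

**No first-order sentence suffices.** We allow quantification over events and configurations, with predicates for causal order, polarity, membership and $M$. This language expresses (i) and (ii). For identity strategies, adding symbols for the game and for $\sigma$ changes nothing.

Let $\Gamma$ be a finite undirected graph with distinct vertices $s$ and $t$. Define a race-free game with these moves:

- a positive move $d$, concurrent with every other move;
- for each vertex $i$, a negative move $a_i$, and two conflicting positive *answers* $b_{i,0},b_{i,1}$ above it.

A configuration may contain the moves $a_i$ for at most one vertex, or for the two ends of an edge. Call $k$ the *colour* of $b_{i,k}$.

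Let $M$ consist of:

- all configurations containing $d$;
- all $d$-free configurations in which every $a_i$ present is answered and all answers have the same colour, except $\{a_s,b_{s,1}\}$ and $\{a_t,b_{t,0}\}$.

We claim that $(\mathrm{id},M)$ is realisable iff no path joins $s$ to $t$.

Condition (F1) holds because $+$-maximal configurations contain $d$. Condition (F2) holds for every nonempty $y\in M$. If $d\in y$, take the $\subseteq^-$-extensions of $y$. Otherwise take the $d$-free extensions of $y$ that use only the colour of $y$. It remains to consider $y=\emptyset$.

If no path joins $s$ to $t$, colour the component of $t$ with $1$ and all other vertices with $0$. The $d$-free configurations respecting this colouring form a suitable $F_\emptyset$.

Now suppose there is a path and $F_\emptyset$ exists. By (a) and (c), its members are $d$-free. It contains $\{a_s\}$, and hence $\{a_s,b_{s,0}\}$ by (b). Suppose it contains $\{a_i,b_{i,0}\}$ and $j$ is adjacent to $i$. Add $a_j$, apply (b), and pass to a subconfiguration. This shows that it contains $\{a_j,b_{j,0}\}$. Following the path, we reach $\{a_t,b_{t,0}\}$, which has no $d$-free $\subseteq^+$-extension in $M$. This contradicts (b) and proves the claim.

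Each event or configuration is described by at most two vertices and a label from a fixed finite set. The whole structure is therefore uniformly first-order interpretable in $(\Gamma,s,t)$. A sentence defining realisability would give a first-order definition of $s$–$t$ connectivity on finite graphs, and no such definition exists [8, Chapter 3]. ∎

### 5.3 The length of the game cannot be bounded

Let $\lambda=\omega^\gamma$ (ordinal exponentiation) with $\gamma\ge1$. Every nonempty final segment of $\lambda$ has order type $\lambda$. We construct a stopping strategy satisfying (S1) for which Defender can survive all rounds below $\lambda$ from every $y\in M$, although (S2) fails.

Fix a set $V$ with $|V|>|\lambda|$. For each $\xi<\lambda$ and $g:\xi\to V$, the game has a negative *question* $a(\xi,g)$. Above it are positive *answers* $b(\xi,g,k)$ for $k\in V$. A configuration contains at most one question and at most one answer for each index $\xi$. This game is race-free. It is consistent-countable if $\lambda$ is countable: colour moves by index and polarity.

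Call a configuration *perfect* if, for some $g:\lambda\to V$, it equals
$$\{a(\xi,g|_\xi),\ b(\xi,g|_\xi,g(\xi)):\xi<\lambda\}.$$
Perfect configurations are maximal, and their size shows that $\kappa>\lambda$. Take the identity strategy. Let $M$ consist of the non-perfect configurations in which every question is answered. Clearly (S1) holds.

**Defender loses $G(M,\emptyset)$.** Challenger never retracts. In round $1+\xi$ he asks $a(\xi,g)$, where $g$ lists the values of Defender's earlier answers. The position $p_\lambda$ is perfect. Challenger leaves it unchanged, and Defender has no reply.

**Defender survives below $\lambda$ from any $y\in M$.** Rule (R) is automatic, because $y$ is $+$-maximal in the game. Defender answers each unanswered question of index $\xi$ with a value different from $g(\xi)$ for every question $a(\eta,g)$ currently present with $\eta>\xi$. At most $|\lambda|$ values are excluded, so this is possible.

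Suppose this first produces a perfect configuration $z_\delta$ at a round $\delta<\lambda$. Let $\beta_\xi\le\delta$ be the birth of its answer of index $\xi$. Some $\beta_{\xi_0}$ is positive. Otherwise $z_\delta\subseteq y$, and $y$ would be perfect.

If $\beta_\xi>0$, then by (B3) Defender chose that answer in round $\beta_\xi$. Her rule ensures that no question of $z_\delta$ with index $\eta>\xi$ was present in that round. Hence $\beta_\eta>\beta_\xi$ for every $\eta>\xi$.

So $\xi\mapsto\beta_\xi$ is strictly increasing on $[\xi_0,\lambda)$. This embeds $\lambda$ into $\delta+1<\lambda$, which is impossible.

The ordinals $\omega^\gamma$ are unbounded among all ordinals, and the countable ones are unbounded in $\omega_1$. This proves C(3). ∎
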